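# Quadratic Persuasion with Non-Gaussian Priors: A Dimension-Free Guarantee

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article, we study quadratic Bayesian persuasion when the prior is not rotation-invariant. The semidefinite program that gives the value of the sender (Alice) under a Gaussian prior is then only an upper bound, and linear policies may capture an arbitrarily small share of her true value. We prove that for every log-concave prior, in every dimension, Alice can secure one fifth of this bound. More precisely, every covariance of the estimate of the receiver (Bob) that is feasible under the Gaussian prior remains feasible once divided by five. A polynomial-time policy approaches this guarantee, and tolerates an almost-Bayesian Bob. The constant cannot exceed $2/3$, and any dimension-free constant implies Bourgain's slicing conjecture. Our proof relies on a recent variance inequality of Letwin.

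For arbitrary priors, we construct nonlinear counterparts of projective policies whose induced estimate is explicit. They secure a share $9/\pi^2$ of the bound on a cube of any dimension. For finitely supported priors, we approximate the optimal almost-Bayesian cost, over all policies, within any factor greater than one in polynomial time.

**Index Terms.** Bayesian persuasion, Game theory, Log-concave distributions, Uncertain systems

## I. Introduction

In Bayesian persuasion, as formulated by Kamenica & Gentzkow [1], a sender (Alice) observes the state of the world and commits to a rule for messaging an uninformed receiver (Bob). The version most used in control, estimation and privacy has a vector state, a receiver who acts on his estimate of it, and a quadratic loss for the sender [2]–[4]. Alice's expected loss is then linear in the covariance of Bob's estimate, so her problem is to know which covariances she can induce.

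Tamura [2] answered this question for Gaussian priors. With the prior covariance normalized to $I_n$, every matrix between $0$ and $I_n$ can be induced. Alice solves a semidefinite program and discloses an orthogonal projection of the state. Massicot & Langbort [5] showed that this description is valid exactly when the prior is rotation-invariant. For such priors, they also let Bob's estimate stray from the Bayesian one within an ellipsoid, and proved that a projective policy costs at most twice the optimum. They identify two obstacles to further progress: feasible covariances are not understood for other priors, and nonlinear policies are hard even to describe.

Without rotation invariance, duality and the geometry of optimal messages have been studied in depth [6]–[9]. For finitely many states, Sayin & Başar [4] recast the problem as a completely positive program, which they approach through relaxations. Continuous priors are handled by discretization [4], [10], at a cost exponential in the dimension. We know of no earlier guarantee that is independent of the dimension, even for the uniform prior on a cube.

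The present work provides such a guarantee for all log-concave priors. This class includes uniform distributions on convex bodies and Gaussians subject to convex constraints. *For every log-concave prior and every quadratic loss, persuasion is worth between one fifth of its Gaussian value and the whole of it.* We also give explicit nonlinear policies for arbitrary priors, and an approximation scheme for the almost-Bayesian program of [5] when the prior is finitely supported.

Our main policy adapts Eldan's stochastic localization [11], [12], in which a measure is repeatedly tilted by small random linear functions. Confining such a process to a constraint set has precedents in [13], [14]. What is new is the quantity we follow, a Schur complement of the posterior covariance, and the proof that a fixed share of it reaches Bob. The one deep input is Letwin's inequality [15], which is closely related to work of Chen & Klartag [16]. Our second construction combines the moment measures of Cordero-Erausquin & Klartag [18] (see [19] for their link to Stein's identity) with the classical projection property of score functions [20]. The approximation scheme uses the sampling argument of Inaba, Katoh & Imai [21]. Related sampling arguments give quasi-polynomial additive schemes in other persuasion models [22], [23].

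Section II presents an example in which linear policies fail. Section III states the general problem. Section IV contains the main theorem and the policy behind it, and Section V treats priors that are not log-concave. Section VI illustrates the results and Section VII concludes. Proofs for Sections III–V are in the appendices.

## II. A two-dimensional example

### A. A simple disclosure problem

Let $X=(X_1,X_2)$ have independent standard exponential coordinates. The variables
$$u=\frac{X_1-X_2}{\sqrt2},\qquad s=\frac{X_1+X_2-2}{\sqrt2}$$
are centered, uncorrelated and of unit variance. Alice wants Bob to learn $u$ but not $s$. Writing $\hat u,\hat s$ for their conditional means given her message $y$, her loss is $(u-\hat u)^2+\lambda\hat s^2$, with $\lambda>0$. Relative to silence, a policy saves her $\mathbb E[\hat u^2]-\lambda\mathbb E[\hat s^2]$. If $(u,s)$ were Gaussian, sending $u$ would save $1$.

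**Lemma 1.** *Every linear policy with Gaussian noise saves at most $2500/\lambda$. Some policy has $\hat s=0$ and $\mathbb E[\hat u^2]=2/3$, and no policy with $\hat s=0$ does better.*

The next two subsections prove this lemma.

### B. Linear policies with noise

Let $y=KX+v$, where $K\ne0$ and $v$ is an independent Gaussian vector of covariance $N$, possibly singular. Define
$$\sigma=\min\{1,\ \inf\{t\ge0: KK^\top\preceq tN\}\}>0 .$$

First, $\mathbb E[\hat u^2]\le9\sigma$. This is clear if $\sigma=1$. Otherwise, $y$ is a garbling of $\sqrt\sigma X$ plus standard Gaussian noise. In such a channel, the variance of the estimate of $X_j$ has derivative $\mathbb E[\operatorname{Var}(X_j\mid\text{output})^2]$ in $\sigma$ [24], and this is at most $\mathbb E[(X_j-1)^4]=9$.

Second, since $KK^\top\not\preceq\frac\sigma2N$, there is a vector $\omega$ with $\omega^\top N\omega\le1$ such that $a=K^\top\omega$ satisfies $\|a\|^2=\sigma/2$. We have
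$$\mathbb E[s\,e^{\mathrm ia^\top X}]=\frac1{\sqrt2}\Big(\prod_j\frac1{1-\mathrm ia_j}\Big)\sum_j\frac{\mathrm ia_j}{1-\mathrm ia_j}.$$
The product has modulus at least $2/3$, and the sum has real part $-\sum_ja_j^2/(1+a_j^2)\le-\sigma/3$. Hence
$$\sqrt{\mathbb E[\hat s^2]}\ \ge\ |\mathbb E[s\,e^{\mathrm i\omega^\top y}]|\ \ge\ e^{-1/2}\frac{\sqrt2}{9}\sigma\ \ge\ \frac\sigma{11}.$$
The saving is thus at most $9\sigma-\lambda\sigma^2/121\le2500/\lambda$.

### C. A ratio policy

Let $Z=X_1+X_2$ and $\zeta=(X_1-X_2)/Z$. These variables are independent, $\zeta$ is uniform on $[-1,1]$, and $u=Z\zeta/\sqrt2$. Sending $\zeta$ gives $\hat s=0$ and $\hat u=\sqrt2\zeta$, so $\mathbb E[\hat u^2]=2/3$.

Conversely, $\hat s=0$ means that $\mathbb E[Z\mid y]=2$. The Cauchy–Schwarz inequality then gives $\hat u^2\le2\,\mathbb E[u^2/Z\mid y]$, whence $\mathbb E[\hat u^2]\le\mathbb E[Z\zeta^2]=2/3$.

### D. Discussion

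Although $u$ and $s$ are uncorrelated, any informative linear message moves $\hat s$. A nonlinear message avoids this and retains a good share of the Gaussian value. The question is whether some fixed share survives when both the part to disclose and the part to hide are high-dimensional, and the prior has no special structure.

## III. Problem of interest

### A. Quadratic persuasion with an almost-Bayesian receiver

We use the model of [5]. The state $x\in\mathbb R^n$ has law $\nu$. Unless stated otherwise, $\nu$ is *reduced*, meaning centered with covariance $I_n$, which an affine change of variables ensures. A policy is a joint law of $x$ and a message $y$. The Bayesian estimate is $\hat x=\mathbb E[x\mid y]$, and its covariance is denoted by $\Sigma$.

Bob's actual estimate is $\tilde x=\hat x+C\eta$, where $\|\eta\|\le1$ is chosen adversarially for each message. The case $C=0$ is Bayesian. Alice's loss is a nonnegative quadratic function of the state and of Bob's estimate, which can be written as $\|Ax+B\tilde x-l\|^2+r$ with $r\ge0$. Let $L=A+B$ and $G=BC$. Conditioning on $y$ shows that her program is to minimize
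$$J=\mathbb E\|A(x-\hat x)\|^2+\mathbb E[\rho(L\hat x)]+r,\qquad \rho(s)=\max_{\|\eta\|\le1}\|s-l+G\eta\|^2. \tag{ABP}$$
The function $\rho$ is convex. We write $J^*$ for the infimum over all policies and $J_0$ for the cost of silence. The *saving* of a policy is $J_0-J$, and the *value of persuasion* is $J_0-J^*$.

### B. Feasible covariances

When $C=0$, the saving is $-\operatorname{Tr}(D\Sigma)$ with $D=L^\top L-A^\top A$, and every symmetric $D$ can arise. Let $\mathcal S_\nu$ be the set of covariances induced by policies. It lies in $\mathcal S=\{0\preceq\Sigma\preceq I_n\}$. Write $D=D^+-D^-$ for the decomposition into positive and negative parts, and $|D|=D^++D^-$. The Bayesian value satisfies
$$U_\nu(D)\triangleq\sup_{\Sigma\in\mathcal S_\nu}-\operatorname{Tr}(D\Sigma)\ \le\ \operatorname{Tr}D^-, \tag{BP}$$
with equality for Gaussian priors [2].

**Lemma 2.** *The set $\mathcal S_\nu$ is convex and compact. Hence a symmetric matrix $\Sigma$ belongs to it if and only if $-\operatorname{Tr}(D\Sigma)\le U_\nu(D)$ for all symmetric $D$.*

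## IV. Approximating Alice's program under a log-concave prior

### A. Framing the feasible covariances

A prior is log-concave if it has a density $e^{-\phi}$ with $\phi:\mathbb R^n\to\mathbb R\cup\{+\infty\}$ convex. Our main result is the following.

**Theorem 1.** *For every $n$ and every reduced log-concave prior $\nu$ on $\mathbb R^n$,*
$$\tfrac15\,\mathcal S\ \subset\ \mathcal S_\nu\ \subset\ \mathcal S .$$
*Equivalently, $\frac15\operatorname{Tr}D^-\le U_\nu(D)\le\operatorname{Tr}D^-$ for all symmetric $D$.*

In particular, $P/5$ is feasible for every orthogonal projection $P$. Alice can disclose a fifth of the variance in every direction of any given subspace, while Bob's estimate of the orthogonal component stays *exactly* at zero. The lower bound therefore does not depend on $D^+$, which measures how much she dislikes leaks.

We use the following result as a black box. Here $\|\cdot\|_F$ is the Frobenius norm.

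**Letwin's inequality** [15, Theorem 1.2]. *If $z$ is reduced and log-concave and $M$ is symmetric, then*
$$\operatorname{Var}(z^\top Mz)\le8\|M\|_F^2. \tag{1}$$

With any constant $\kappa$ in place of $8$, our proof gives the factor $1/(1+\kappa/2)$. A dimension-free factor thus also follows from the recent resolution of the Kannan–Lovász–Simonovits conjecture [17].

### B. A policy made of bits

Choose orthonormal coordinates in which $D=\operatorname{diag}(-D_1,D_2)$, where $D_1\succ0$ has size $k\ge1$ and $D_2\succeq0$. All block decompositions refer to this splitting. (If $D\succeq0$, silence is optimal.) Fix a small $\varepsilon>0$.

The *bit policy* lasts $T=\lceil k\varepsilon^{-2}\log(1/\varepsilon)\rceil$ rounds. In each round, let $m$ and $V$ be the mean and covariance of the Bayesian posterior given everything announced so far. Alice proceeds as follows.

1. Using only past announcements and public randomness, she computes estimates $\tilde m,\tilde V$ that are *accurate*, in the sense that
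$$\|V^{-1/2}(\tilde m-m)\|\le\varepsilon^2,\qquad\|V^{-1/2}\tilde VV^{-1/2}-I_n\|\le\varepsilon^2 .$$
2. She factors $\tilde V=\tilde F\tilde F^\top$ with $\tilde F$ block upper triangular, and sets $\tilde z=\tilde F^{-1}(x-\tilde m)$.
3. She announces a uniformly random index $i\in\{1,\dots,k\}$, and a bit $b=\pm1$ drawn with probability $\frac12(1+b\tanh(\varepsilon\tilde z_i))$.

The message $y$ is the whole transcript. The rounds are only a way of describing one static policy.

**Theorem 2.** *There is a universal constant $c_0$ such that, for every reduced log-concave prior and every $\delta\in(0,1)$, the bit policy with $\varepsilon=\delta/(c_0k)$ satisfies*
$$-\operatorname{Tr}(D\Sigma)\ \ge\ \tfrac15\operatorname{Tr}D^--\delta\operatorname{Tr}|D| .$$

The policy uses $O(k^3\delta^{-2}\log(2k/\delta))$ rounds. Step 1 only requires sampling from explicit log-concave densities. Given an evaluation oracle for the prior density, the policy therefore runs in randomized time polynomial in $n$ and $1/\delta$ (Appendix B-C).

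The factor five has a simple origin. The triangular factorization ensures that a bit moves, up to higher-order terms, only the first block of Bob's estimate. The resource Alice draws on is the covariance of the first block after linear regression on the second. Disclosure consumes this resource at unit rate. Random fluctuations of the posterior cross-covariance waste it as well, but (1) bounds the rate of waste by four.

### C. When Bob is not Bayesian

Let $E=4L^\top GG^\top L$, as in [5], and let $P$ be the orthogonal projection on the negative eigenspace of $D$.

**Corollary 1.** *For every reduced log-concave prior and every $C$, the true value of* (ABP) *satisfies*
$$\max_{\Sigma\in\mathcal S}\Big[-\tfrac15\operatorname{Tr}(D\Sigma)-\sqrt{\tfrac15\operatorname{Tr}(E\Sigma)}\Big]\ \le\ J_0-J^*\ \le\ \operatorname{Tr}D^- .$$
*In particular, if $\operatorname{Tr}(EP)\le(\operatorname{Tr}D^-)^2/20$, the value lies between $\frac1{10}\operatorname{Tr}D^-$ and $\operatorname{Tr}D^-$.*

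The maximization has the form of the pessimistic program of [5], and their one-dimensional search applies to it. The lower bound is approached by running the bit policy on $D+E/(4a)$ for a suitable scalar $a>0$. When the matrices have bounded norm and $\operatorname{Tr}D^-$ is of order $k$, the last condition allows errors of Bob of order $\sqrt k$.

### D. Limits of the theorem

Lemma 1 shows that $1/5$ cannot be replaced by any number above $2/3$, and that linear policies achieve no positive constant. The next proposition explains why a deep result in convex geometry has to enter the proof.

**Proposition 1.** *Let $\nu$ be reduced and uniform on an origin-symmetric convex body $\mathcal K\subset\mathbb R^n$. If $\gamma\mathcal S\subset\mathcal S_\nu$, then $\operatorname{vol}(\mathcal K)^{1/n}\ge c_1\sqrt\gamma$, where $c_1>0$ is universal.*

A universal lower bound on $\operatorname{vol}(\mathcal K)^{1/n}$ is Bourgain's slicing conjecture, which was proved by Klartag & Lehec [26] after nearly four decades. Theorem 1 with *any* dimension-free constant implies it.

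## V. Beyond log-concave priors

### A. Projective policies in moment coordinates

Let $\nu$ be any reduced prior. By [18, Theorem 2], there is a convex function $\psi:\mathbb R^n\to\mathbb R\cup\{+\infty\}$ such that, if $w$ has density $e^{-\psi}$, then $\nabla\psi(w)$ has law $\nu$. The function $\psi$ is lower semicontinuous, and continuous outside a set of zero $(n-1)$-dimensional measure. It is unique up to translation, and we choose it so that $w$ is centered. Let $\Gamma\succ0$ be the covariance of $w$.

Alice can draw $w$ conditionally on $\nabla\psi(w)=x$. When $\nu$ has a density, this is the deterministic change of coordinates $w=\nabla\psi^*(x)$, where $\psi^*$ is the Legendre transform. In these coordinates, linear messages hide exactly what they would hide under a Gaussian prior.

**Theorem 3.** *Let $\nu$ be reduced and let $K$ have full row rank. The message $y=Kw$, whose density we denote by $p$, induces*
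$$\hat x=-K^\top\nabla\log p(y),\qquad\Sigma\succeq K^\top(K\Gamma K^\top)^{-1}K .$$
*Consequently,*
$$\{0\preceq\Sigma\preceq\Gamma^{-1}\}\ \subset\ \mathcal S_\nu\ \subset\ \{0\preceq\Sigma\preceq I_n\}.$$
*If the coordinates of $x$ are independent, then $\Gamma$ is diagonal and $\Gamma_{ii}\le4/(\mathbb E|x_i|)^2$.*

For a Gaussian prior, $w=x$ and the two bounds coincide, which recovers Tamura's theorem.

### B. Finitely supported priors

For general priors, the value of persuasion cannot be approximated efficiently, even for a Bayesian Bob. In the next statement, the data are rational and the prior need not be reduced.

**Proposition 2.** *For priors supported on $n+1$ points of $\mathbb R^n$, it is NP-hard to approximate $U_\nu(D)$ within a factor $2^{n/2}$. Unless $\mathrm P=\mathrm{NP}$, no algorithm approximates $J^*$ within a factor $1+\delta$ in time polynomial in the input size and $1/\delta$.*

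The cost $J^*$ can nonetheless be approximated within any *fixed* factor, whatever the hypothesis $C$. Let $\nu$ put mass $\nu_i$ on $x^i$, for $i=1,\dots,N$. For an integer $q\ge1$, let $\mathcal Y_q$ be the set of averages of $q$ of the points $Ax^i$, with repetitions allowed. Consider
$$\min_{\pi\ge0,\ \sum_y\pi_{iy}=\nu_i}\ \ \sum_{i}\sum_{y\in\mathcal Y_q}\pi_{iy}\|Ax^i-y\|^2+\sum_{y\in\mathcal Y_q}p_y\,\rho(s_y/p_y)+r, \tag{FP}$$
where $p_y=\sum_i\pi_{iy}$ and $s_y=\sum_i\pi_{iy}Lx^i$. Terms with $p_y=0$ are zero.

**Theorem 4.** *Program* (FP) *is a semidefinite program with $O(N^{q+1})$ variables. Its solution, read as a joint law of state and message, is a policy of cost at most $(1+1/q)J^*$.*

*For an arbitrary prior, let $x'$ be the conditional mean of $x$ given a finite partition, and let $\Delta=\mathbb E\|A(x-x')\|^2+\mathbb E\|L(x-x')\|^2$. Applying* (FP) *to $x'$ gives a policy of cost at most $(1+1/q)(\sqrt{J^*}+\sqrt\Delta)^2+\Delta$.*

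## VI. Illustrations

When the coordinates of the state are independent, $\psi$ is a sum of univariate functions. Alice transforms each coordinate separately and sends a linear function of the result. The table lists $\psi$ and $w$ up to translations and additive constants. By Theorem 3, its last column is a share of $\operatorname{Tr}D^-$ that she secures for every $D$ and every $n$.

| Law of $x_i$ | $\psi_i(w_i)$ | $w_i$ | $1/\Gamma_{ii}$ |
|---|---|---|---|
| Gaussian | $w_i^2/2$ | $x_i$ | $1$ |
| Uniform on $[-\sqrt3,\sqrt3]$ | $2\log\cosh(\sqrt3w_i/2)$ | $\frac1{\sqrt3}\log\frac{\sqrt3+x_i}{\sqrt3-x_i}$ | $9/\pi^2\approx0.91$ |
| Centered exponential | $e^{w_i}-w_i$ | $\log(1+x_i)$ | $6/\pi^2\approx0.61$ |
| Uniform on $\{\pm1\}$ | $\lvert w_i\rvert$ | $x_i$ times an independent standard exponential | $1/2$ |

The uniform prior on a square is Tamura's example of the failure of linear policies [2]. The second row shows that the Gaussian bound is within $9\%$ of the truth there, and on cubes of every dimension. In the example of Section II, the third row with $K=[1\ \ {-1}]$ gives $y=\log(X_1/X_2)$, which is the ratio policy.

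## VII. Conclusion

The Gaussian semidefinite program is exact only for rotation-invariant priors, yet it determines the value of quadratic persuasion up to a factor five for all log-concave priors. Attaining this value requires nonlinear policies, and these can be computed in polynomial time.

Three questions remain open. The best constant in Theorem 1 lies in $[1/5,2/3]$, and we have not determined it. We do not know whether $\Gamma$ is uniformly bounded over log-concave priors, in which case the policies of Theorem 3 would also give a dimension-free guarantee. Finally, Theorem 1 concerns Alice's saving rather than her cost. Theorem 4 controls the cost, but for continuous priors it needs a partition whose size may be exponential in $n$.

## Appendix A. The set of feasible covariances

*Proof of Lemma 2.* Choosing publicly at random between two policies averages their covariances, so $\mathcal S_\nu$ is convex. It is bounded because it lies in $\mathcal S$.

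Let estimates $\hat x_j=\mathbb E[x\mid y_j]$ have covariances converging to $\Sigma$. The laws of $(x,\hat x_j)$ are tight, so a subsequence converges to the law of some pair $(x,z)$. The variables $\|\hat x_j\|^2\le\mathbb E[\|x\|^2\mid y_j]$ are uniformly integrable. Therefore $\mathbb E[zz^\top]=\Sigma$ and, for bounded continuous $g$,
$$\mathbb E[(x-z)g(z)]=\lim_j\mathbb E[(x-\hat x_j)g(\hat x_j)]=0 .$$
The message $z$ thus induces the estimate $z$, and $\Sigma\in\mathcal S_\nu$. The last claim follows from the separation theorem. ∎

## Appendix B. Log-concave priors

Throughout this appendix, $O(\cdot)$ hides universal constants and refers to the Euclidean norm for vectors and the operator norm for matrices. We take $\varepsilon$ below a universal constant. We use the standard fact that $\mathbb E|\theta^\top z|^6=O(1)$ when $z$ is reduced and log-concave and $\theta$ is a unit vector.

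For $M\succ0$, let
$$\operatorname{Sch}(M)=M_{11}-M_{12}M_{22}^{-1}M_{21}=\big((M^{-1})_{11}\big)^{-1}.$$
The second expression shows that, for invertible block upper triangular $F$,
$$\operatorname{Sch}(FMF^\top)=F_{11}\operatorname{Sch}(M)F_{11}^\top. \tag{2}$$

### A. Technical lemmas

**Lemma 3.** *Let $z$ be reduced and log-concave, and let $H_i=\mathbb E[z_izz^\top]$. Then*
$$\sum_{i=1}^k(H_i)_{12}(H_i)_{21}\preceq4I_k .$$

*Proof.* Let $\theta$ be a unit vector supported on the first $k$ coordinates, and let $H=\mathbb E[(\theta^\top z)zz^\top]$. By the Cauchy–Schwarz inequality and (1),
$$\|H\|_F^2=\mathbb E\big[(\theta^\top z)(z^\top Hz-\operatorname{Tr}H)\big]\le\sqrt8\,\|H\|_F .$$
Thus $\|H\|_F^2\le8$. The quadratic form in the statement, evaluated at $\theta$, equals
$$\sum_{i\le k}\sum_{j>k}\mathbb E[(\theta^\top z)z_iz_j]^2=\|H_{12}\|_F^2\le\tfrac12\|H\|_F^2\le4,$$
because $H$ is symmetric. ∎

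**Lemma 4.** *Suppose that a round starts from a log-concave posterior with mean $m$ and covariance $V$, and that the estimates are accurate. Then the new posterior is log-concave. With $h=\varepsilon^2/k$, its mean $m'$ and covariance $V'$ satisfy*
$$\mathbb E[\operatorname{Sch}(V')]\succeq(1-5h-O(\varepsilon^3))\operatorname{Sch}(V), \tag{3}$$
$$-\mathbb E[(m'-m)^\top D(m'-m)]\ge(1-\varepsilon)h\operatorname{Tr}(D_1\operatorname{Sch}(V))-O(\varepsilon^5)\operatorname{Tr}(|D|V), \tag{4}$$
*where the expectations are over $(i,b)$.*

*Proof.* The likelihood of the bit is $1/(1+e^{-2b\varepsilon\tilde z_i})$. It is log-concave in $x$, which proves the first claim.

*Step 1: normalization.* Take a block upper triangular $F_0$ with $F_0F_0^\top=V$. The matrix $Y=\tilde F^{-1}F_0$ is block upper triangular, and accuracy gives $Y^\top Y=I_n+O(\varepsilon^2)$. Reading this identity block by block gives, in turn,
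$$Y_{11}^\top Y_{11}=I+O(\varepsilon^2),\qquad Y_{12}=O(\varepsilon^2),\qquad Y_{22}^\top Y_{22}=I+O(\varepsilon^2).$$
By polar decomposition, $Y$ is within $O(\varepsilon^2)$ of a block diagonal orthogonal matrix $\Omega$. The matrix $F=F_0\Omega^\top$ is then block upper triangular, with $FF^\top=V$ and $\tilde F^{-1}F=I_n+O(\varepsilon^2)$.

Under the current posterior, $z=F^{-1}(x-m)$ is reduced and log-concave. Moreover, $\tilde z_i-z_i$ is an affine function of $z$ with $L^6$ norm $O(\varepsilon^2)$.

*Step 2: the effect of one bit.* Fix $i$ and let $g=\tanh(\varepsilon\tilde z_i)$. Since $|\tanh t-t|\le|t|^3/3$, the difference $g-\varepsilon z_i$ has $L^2$ norm $O(\varepsilon^3)$. Apply the Cauchy–Schwarz inequality to its products with $1$, $\theta^\top z$ and $(\theta^\top z)^2$, for unit vectors $\theta$. This gives
$$\mathbb E[g]=O(\varepsilon^3),\qquad\mathbb E[gz]=\varepsilon e_i+O(\varepsilon^3),\qquad\mathbb E[gzz^\top]=\varepsilon H_i+O(\varepsilon^3).$$
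Likewise, $H_i=O(1)$.

The bit $b$ has probability $\frac12+O(\varepsilon^3)$, and it multiplies the posterior density by $(1+bg)/(1+b\,\mathbb E[g])$. The new mean of $z$ is therefore $b\varepsilon e_i+\xi$ with $\xi=O(\varepsilon^3)$, and its new covariance is
$$M=I_n+b\varepsilon H_i-\varepsilon^2e_ie_i^\top+O(\varepsilon^3).$$

*Step 3: proof of* (3). As $i\le k$, we have $M_{12}=b\varepsilon(H_i)_{12}+O(\varepsilon^3)$. Also $M_{22}^{-1}=I+O(\varepsilon)$, so
$$\operatorname{Sch}(M)=I_k+b\varepsilon(H_i)_{11}-\varepsilon^2e_ie_i^\top-\varepsilon^2(H_i)_{12}(H_i)_{21}+O(\varepsilon^3).$$
Averaging over $b$ removes the first-order term, up to $O(\varepsilon^4)$. Averaging over $i$ and using Lemma 3 gives
$$\mathbb E[\operatorname{Sch}(M)]\succeq(1-5h-O(\varepsilon^3))I_k .$$
Since $V'=FMF^\top$ and $\operatorname{Sch}(V)=F_{11}F_{11}^\top$, identity (2) yields (3).

*Step 4: proof of* (4). We have $m'-m=F(b\varepsilon e_i+\xi)$. Because $F$ is block upper triangular, the two blocks of this vector are $b\varepsilon F_{11}e_i+(F\xi)_1$ and $(F\xi)_2$. The error terms satisfy
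$$\|D_1^{1/2}(F\xi)_1\|^2+\|D_2^{1/2}(F\xi)_2\|^2\le\|\xi\|^2\operatorname{Tr}(|D|V).$$
Using $\|\alpha+\beta\|^2\ge(1-\varepsilon)\|\alpha\|^2-\|\beta\|^2/\varepsilon$, we obtain
$$-(m'-m)^\top D(m'-m)\ge(1-\varepsilon)\varepsilon^2\|D_1^{1/2}F_{11}e_i\|^2-O(\varepsilon^5)\operatorname{Tr}(|D|V).$$
Averaging over $i$ gives (4). ∎

### B. Proofs of the theorems

*Proof of Theorem 2.* Let $m_t,V_t$ be the posterior mean and covariance after $t$ rounds. Public randomness is independent of the state and does not change the posterior. By induction, Lemma 4 applies in every round.

Write the factor in (3) as $1-\alpha h$, where $5\le\alpha\le5+O(k\varepsilon)$ is deterministic and $\alpha h<1$. Since $V_0=I_n$,
$$\mathbb E[\operatorname{Sch}(V_t)]\succeq(1-\alpha h)^tI_k .$$
The law of total covariance gives $\mathbb E[V_t]\preceq I_n$.

The sequence $(m_t)$ is a martingale from $0$ to $\hat x$, so $\Sigma$ is the sum of the covariances of its increments. Summing (4) over the rounds gives
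$$-\operatorname{Tr}(D\Sigma)\ge(1-\varepsilon)\frac{1-(1-\alpha h)^T}{\alpha}\operatorname{Tr}D_1-O(T\varepsilon^5)\operatorname{Tr}|D| .$$
By the choice of $T$, we have $(1-\alpha h)^T\le e^{-5hT}\le\varepsilon^5$ and $T\varepsilon^5\le2k\varepsilon$. As $\operatorname{Tr}D_1=\operatorname{Tr}D^-$,
$$-\operatorname{Tr}(D\Sigma)\ge\tfrac15\operatorname{Tr}D^--O(k\varepsilon)\operatorname{Tr}|D| .$$
Taking $c_0$ large enough concludes the proof. ∎

*Proof of Theorem 1.* Apply Theorem 2 with exact estimates and let $\delta\to0$. This gives $U_\nu(D)\ge\frac15\operatorname{Tr}D^-$ for every symmetric $D$. If $\Sigma\in\mathcal S$, then
$$-\operatorname{Tr}(D\Sigma/5)\le\tfrac15\operatorname{Tr}D^-\le U_\nu(D)$$
for every $D$, so $\Sigma/5\in\mathcal S_\nu$ by Lemma 2. ∎

### C. Computing the estimates

Each posterior density is proportional to the prior density times at most $T$ known logistic factors, so it can be evaluated. By Step 2 of Lemma 4, one round changes the mean and covariance by $O(\varepsilon)$ in normalized coordinates. The previous estimates therefore place the new posterior in nearly reduced position.

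In that position, a log-concave density can be sampled to total variation error $\beta$ with polynomially many evaluations and operations in $n$ and $\log(1/\beta)$ [25]. By Chebyshev's inequality, empirical moments from $\operatorname{poly}(n,1/\delta,1/\beta)$ samples are then accurate in all rounds with probability at least $1-\beta$.

To account for failures, compare the policy with an ideal one that replaces any inaccurate estimate by the exact moments. Theorem 2 applies to the ideal policy. The two Bayesian estimates agree outside an event $\mathcal F$ of probability at most $\beta$, and each transcript determines whether $\mathcal F$ occurred. By Jensen's inequality, the two savings differ by at most
$$2\|D\|\,\mathbb E[\|x\|^2\mathbf 1_{\mathcal F}]=O(n\sqrt\beta)\|D\| .$$
It suffices to take $\beta$ of order $(\delta/n)^2$ and to halve $\delta$.

### D. Remaining proofs

*Proof of Corollary 1.* Write $\rho(s)=\|s-l\|^2+\chi(s)$, where
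$$\chi(s)=\max_{\|\eta\|\le1}\ 2(s-l)^\top G\eta+\|G\eta\|^2 .$$
The function $\chi$ is convex and satisfies $\chi(s)\le\chi(0)+2\|G^\top s\|$. The saving of a policy is $-\operatorname{Tr}(D\Sigma)-\mathbb E[\chi(L\hat x)-\chi(0)]$. Jensen's inequality thus gives
$$-\operatorname{Tr}(D\Sigma)-\sqrt{\operatorname{Tr}(E\Sigma)}\ \le\ J_0-J\ \le\ -\operatorname{Tr}(D\Sigma).$$
Theorem 1 yields the two bounds, and choosing $\Sigma=P$ in the maximum yields the last claim.

Finally, $\sqrt t=\inf_{a>0}\,(a+t/(4a))$ for $t\ge0$. Every policy therefore saves at least $-\operatorname{Tr}((D+E/(4a))\Sigma)-a$, and the maximum in the corollary equals
$$\sup_{a>0}\ \tfrac15\operatorname{Tr}\big[(D+E/(4a))^-\big]-a .$$
The bit policy approaches this quantity by Theorem 2. ∎

*Proof of Proposition 1.* Let $\mathcal V$ be a subspace of dimension $d$, with orthogonal projection $\Pi$. An estimate of covariance $\gamma\Pi$ takes values in $\mathcal K\cap\mathcal V$ and has mean squared norm $\gamma d$. Hence $\mathcal K\cap\mathcal V$ contains a point of norm at least $\sqrt{\gamma d}$.

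Pisier's theorem on regular ellipsoids [27, Theorem 7.13 and its corollaries] provides a universal constant $c_2$ and a centered ellipsoid $\mathcal E$ with two properties. First, $\operatorname{vol}(\mathcal E)^{1/n}\le c_2\operatorname{vol}(\mathcal K)^{1/n}$. Second, for each $1\le j\le n$, there is a subspace $\mathcal W_j$ of codimension less than $j$ such that $\mathcal K\cap\mathcal W_j\subset c_2(n/j)\mathcal E$.

Let $a_1\le\dots\le a_n$ be the semi-axes of $\mathcal E$. The intersection of $\mathcal W_{\lceil i/2\rceil}$ with the span of the $i$ shortest axes has dimension at least $i/2$. Therefore $\sqrt{\gamma i/2}\le2c_2(n/i)a_i$. Multiplying over $i$ and using $n!\ge(n/e)^n$ shows that the geometric mean of the $a_i$ is at least a universal multiple of $\sqrt{\gamma n}$. The volume of the unit ball has $n$-th root of order $n^{-1/2}$, and the claim follows. ∎

## Appendix C. Moment coordinates

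*Proof of Theorem 3.* On almost every line in a given direction, $e^{-\psi}$ is continuous, unimodal and locally Lipschitz where positive [18, Lemma 3]. It is therefore absolutely continuous on these lines. Integration by parts gives
$$\mathbb E[x\,g(w)]=\mathbb E[\nabla g(w)] \tag{5}$$
for smooth compactly supported $g$. Both $x$ and $w$ are square integrable, so a cutoff argument extends (5) to smooth $g$ with bounded gradient.

Take $g(w)=f(Kw)$, with $f$ smooth and compactly supported. Then $\mathbb E[\hat xf(y)]=K^\top\mathbb E[\nabla f(y)]$. It follows that $\hat x$ is orthogonal to $\ker K$, so $\hat x=K^\top s(y)$ for some function $s$. It also follows that $\mathbb E[s(y)f(y)]=\mathbb E[\nabla f(y)]$, which says that $s=-\nabla\log p$.

Taking $g$ linear in (5) gives $\mathbb E[xw^\top]=I_n$, hence $\mathbb E[s(y)y^\top]=I$. The covariance of $s(y)-(K\Gamma K^\top)^{-1}y$ is positive semidefinite, so
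$$\operatorname{Cov}(s(y))\succeq(K\Gamma K^\top)^{-1}.$$
This proves the first claim.

Now fix $D$ and let $D'=\Gamma^{-1/2}D\Gamma^{-1/2}$. If $D'\succeq0$, we use silence. Otherwise, let the rows of $W$ be an orthonormal basis of the negative eigenspace of $D'$, and take $K=W\Gamma^{-1/2}$. Then $\operatorname{Cov}(s(y))\succeq I$ and $KDK^\top=WD'W^\top\prec0$. In both cases,
$$U_\nu(D)\ge\operatorname{Tr}\big[(D')^-\big]=\max_{0\preceq\Sigma\preceq\Gamma^{-1}}-\operatorname{Tr}(D\Sigma).$$
Lemma 2 gives the inclusion.

For independent coordinates, uniqueness gives $\psi(w)=\sum_i\psi_i(w_i)$, where $\psi_i$ is the function associated with $x_i$. The density $p_i=e^{-\psi_i}$ is unimodal, so $\mathbb E|x_i|=\int|p_i'|=2\max p_i$. Every log-concave density on the line has variance at most $(\max p_i)^{-2}$ [28], which gives the bound on $\Gamma_{ii}$. ∎

## Appendix D. Finitely supported priors

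*Proof of Proposition 2.* It is NP-hard to decide whether a graph on $n$ vertices, with adjacency matrix $\mathsf A$, has an independent set of a given size $j\ge2$. We may assume that $n$ is large.

Let $\tau=2^{-n}$. Let $x=e_i$ with probability $\tau/n$ for each $i$, and $x=0$ otherwise. Define
$$D=(j-\tfrac12)(I_n+\mathsf A)-\mathbf 1\mathbf 1^\top,\qquad\varphi(m)=-m^\top Dm .$$
A policy saves $\mathbb E[\varphi(\hat x)]-\varphi(\mathbb E[x])$. For entrywise nonnegative $m$, we have $-n\|m\|_1^2\le\varphi(m)\le\|m\|_1^2$.

Suppose that there is no independent set of size $j$. The Motzkin–Straus theorem [29] gives $m^\top(I_n+\mathsf A)m\ge\|m\|_1^2/(j-1)$ for $m\ge0$. Hence $\varphi(\hat x)\le0$ and $U_\nu(D)\le n\tau^2$.

Suppose that there is one, and let Alice announce whether the state is one of its vertices. With probability $\tau j/n$ it is, and then $\varphi(\hat x)=1/(2j)$. Otherwise $\|\hat x\|_1\le\tau$. Therefore
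$$U_\nu(D)\ge\frac\tau{2n}-(n+1)\tau^2\ge\frac\tau{4n}.$$
The two cases differ by a factor $2^n/(4n^2)>2^{n/2}$, which proves the first claim.

For the second claim, note that $D+2n^2I_n\succeq0$ and consider the nonnegative loss
$$2n^2\|x-\hat x\|^2+(\hat x-\mathbb E[x])^\top(D+2n^2I_n)(\hat x-\mathbb E[x]).$$
Its optimal cost is $2n^2\operatorname{Tr}\operatorname{Cov}(x)-U_\nu(D)\le2n^2\tau$. The two cases differ by at least $\tau/(8n)$, so a relative accuracy of order $n^{-3}$ distinguishes them. ∎

*Proof of Theorem 4.* For any feasible $\pi$, the true cost is at most the objective of (FP). Indeed, $s_y/p_y$ is the value of $L\hat x$ given $y$, and $A\hat x$ predicts $Ax$ at least as well as $y$ does.

Conversely, take any policy, and let $\mu$ be a posterior it induces, with mean $\bar\mu$. The average $Y$ of $q$ independent copies of $Ax$ under $\mu$ lies in $\mathcal Y_q$. For an independent $x\sim\mu$,
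$$\mathbb E\|Ax-Y\|^2=(1+1/q)\,\mathbb E_\mu\|A(x-\bar\mu)\|^2 .$$
Some $y(\mu)\in\mathcal Y_q$ does at least as well as this average. Let Alice send $y(\mu)$ instead of her original message. This merges messages, which cannot increase $\mathbb E[\rho(L\hat x)]$ because $\rho$ is convex. The resulting $\pi$ has objective at most $1+1/q$ times the original cost. Hence the value of (FP) is at most $(1+1/q)J^*$.

For $p>0$, the S-lemma and a Schur complement [30] show that $p\,\rho(s/p)\le t$ if and only if some $\lambda\ge0$ satisfies
$$\begin{bmatrix}t-\lambda&0&(s-pl)^\top\\0&\lambda I&pG^\top\\ s-pl&pG&pI\end{bmatrix}\succeq0 .$$
When $p=0$ and $s=0$, this condition reduces to $t\ge0$. Since $|\mathcal Y_q|\le N^q$, (FP) is a semidefinite program of the stated size.

For the last claim, let $e=x-x'$. Any message for $x$ is also a message for $x'$, with estimate $\hat x-\mathbb E[e\mid y]$. The function $\sqrt\rho$ is $1$-Lipschitz, so the triangle inequality in $L^2$ bounds the optimal cost for $x'$ by $(\sqrt{J^*}+\sqrt\Delta)^2$. A policy that depends only on $x'$ induces the same estimate for $x$ as for $x'$, because $\mathbb E[e\mid x']=0$. Its cost for $x$ exceeds its cost for $x'$ by $\mathbb E\|Ae\|^2\le\Delta$. ∎
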